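\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\parskip\medskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ta}{\mathcal{T}_\alpha}
\newcommand{\dt}{d_{\mathcal T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Ma}{\mathbf{m}_\alpha}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{A short computation of the Hausdorff dimension\\ of stable spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Archer, Carrance and M\'enard proved that the quadrangulations coded by labelled Bienaym\'e--Galton--Watson trees with $\alpha$-stable offspring tails have subsequential scaling limits, and that these limits, like the $\alpha$-stable sphere, have Hausdorff dimension $\frac{2\alpha}{\alpha-1}$. We give a short proof. Each of these spaces is a H\"older image of an interval, and we show that the parametrisation has a H\"older inverse on a set of positive Lebesgue measure. This follows from the lower tail of one explicit random variable, with no spinal decomposition and no estimate on volumes of balls. Separately, we recover their theorems on volume fluctuations and find the exact order of the lower fluctuations at typical points.
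\end{abstract}

\tableofcontents

\section{Introduction}

Our aim is to give a short proof of the theorem of Archer, Carrance and M\'enard \cite{ACM} on the dimension of scaling limits of stable quadrangulations. These maps are a heavy-tailed variant of uniform quadrangulations. The latter are coded by uniform labelled trees through the Cori--Vauquelin--Schaeffer (CVS) bijection \cite{CS}, and converge after rescaling to the Brownian sphere \cite{LG13,Mie13}, which has dimension $4$ \cite{LG07}. When the uniform tree is replaced by one with heavy-tailed degrees, Marzouk \cite{Mar} showed that the labels converge to Brownian motion indexed by a stable tree. From this process the authors of \cite{ACM} built the \textbf{stable sphere} $(\Ma,D^*,\nu_\alpha,\rho_\alpha)$, whose definition is recalled in Section \ref{sec:sphere}. They conjecture that it is the only scaling limit of the corresponding maps.

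The discrete model is the following. Fix $\alpha\in(1,2)$ and set
\[
\gamma=1-\frac1\alpha,\qquad d=\frac2\gamma=\frac{2\alpha}{\alpha-1}.
\]
Let $\mu$ be an aperiodic offspring law of mean one with $\mu([x,\infty))\sim cx^{-\alpha}$, and let $T_n$ be a Bienaym\'e--Galton--Watson tree with this law, conditioned to have $n$ edges. Its root has label $0$, and the label increments along its edges are i.i.d., centred, $\{-1,0,1\}$-valued and not identically zero. The CVS bijection turns this labelled tree into a quadrangulation $M_n$, with graph distance $d_n$, uniform probability measure $\nu_n$ on the vertices, and root vertex $\rho_n$. The next two statements are Theorems 1.2 and 1.3 of \cite{ACM}.

\begin{theorem}\label{thm:limits}
The spaces $(M_n,n^{-1/d}d_n,\nu_n,\rho_n)$ form a tight sequence for the pointed Gromov--Hausdorff--Prokhorov topology. Up to a deterministic factor in the metric, each subsequential limit can be realised as a quotient of the stable sphere.
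\end{theorem}

From now on, $(M,D,\nu,\rho)$ stands for either a subsequential limit or the stable sphere itself.

\begin{theorem}\label{thm:dim}
Almost surely, $(M,D)$ has Hausdorff dimension $d=\frac{2\alpha}{\alpha-1}$.
\end{theorem}

The substance of Theorem \ref{thm:dim} is the lower bound. In the Brownian case, Le Gall \cite{LG07} obtained it from the invariance of uniform maps under re-rooting, which is not available here. The other known method follows the ancestral line of a typical point until the label has dropped by $r$, and uses the cactus bound (see \cite{CLM}) to trap the ball of radius $r$. One then estimates the volume of the trap and applies a density theorem for Hausdorff measures. Versions of this method appear in the work of Le Gall and Miermont on maps with large faces \cite{LGM11}, of Bettinelli in positive genus \cite[Section 6.4]{Bet}, and of Kortchemski and Marzouk on L\'evy maps \cite{KM}. In \cite{ACM} it is carried out with a spinal decomposition of the L\'evy snake at a point chosen according to a local time measure, a Laplace transform for the grafted subtrees, and a Tauberian theorem.

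We keep the idea of following the ancestral line, but we do not estimate balls. A ball has to be controlled on both sides of its centre in the contour order, whereas for the dimension one side is enough. For times $s<t$, let $R(s,t)$ be the largest drop of the label along the ancestral line of $t$ before this line meets that of $s$. It is a lower bound for $D(s,t)$, it is monotone in $s$, and in the unconditioned model its law is that of $(t-s)^{1/d}$ times an explicit variable. By Borel--Cantelli, a typical time $t$ is therefore at distance at least $(t-s)^{1/d+o(1)}$ from all \emph{earlier} times $s$. Given two typical times, we apply this at the later one. The parametrisation thus has a H\"older inverse on a set of positive measure, and the lower bound follows.

The paper \cite{ACM} also contains finer results on the volume of the closed balls $B(x,r)$ of $M$. We do not need them for Theorem \ref{thm:dim}, but they too have short proofs. The first is \cite[Theorem 1.4]{ACM}.

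\begin{theorem}\label{thm:large}
Let $\varepsilon>0$. Almost surely, for $\nu$-almost every $x$,
\[
\limsup_{r\downarrow0}\frac{\nu(B(x,r))}{r^{d}(\log r^{-1})^{\frac{2\alpha+\varepsilon}{\alpha-1}}}=0
\qquad\text{and}\qquad
\limsup_{r\downarrow0}\frac{\nu(B(x,r))}{r^{d}(\log r^{-1})^{\frac{1-\varepsilon}{\alpha-1}}}=\infty .
\]
\end{theorem}

For small volumes, \cite[Theorem 1.5]{ACM} places the exponent of the correction between $\frac1{\alpha-1}$ and $\frac{32\alpha}{\alpha-1}$. The value $d-1=\frac{\alpha+1}{\alpha-1}$ lies strictly between these two, so the following result implies all three assertions of that theorem.

\begin{theorem}\label{thm:small}
Almost surely, for $\nu$-almost every $x$,
\[
0<\liminf_{r\downarrow0}\frac{\nu(B(x,r))}{r^{d}(\log\log r^{-1})^{-(d-1)}}<\infty .
\]
Moreover, almost surely,
\[
\liminf_{r\downarrow0}\frac{\inf_{x\in M}\nu(B(x,r))}{r^{d}(\log r^{-1})^{-(d-1)}}>0 .
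\]
\end{theorem}

No result of \cite{ACM} is used in our proofs. The compactness argument is that of Le Gall \cite{LG07}. In the volume estimates, the trap for balls and the use of large hubs follow \cite{ACM}, and the reduction to a subordinator is modelled on Duquesne's treatment of L\'evy trees \cite{Duq12}.

\textbf{Organisation.} Section \ref{sec:background} recalls the continuum objects, and Section \ref{sec:maps} proves Theorem \ref{thm:limits}. Theorem \ref{thm:dim} is proved in Section \ref{sec:dim}. A reader interested only in the dimension can skip Section \ref{sec:quotient} and stop there. Section \ref{sec:volumes} proves Theorems \ref{thm:large} and \ref{thm:small}.

\section{Background on stable trees and snakes}\label{sec:background}

\subsection{The stable height process}

Let $X$ be the spectrally positive L\'evy process with $\E[e^{-\lambda X_t}]=e^{t\lambda^\alpha}$. Its \textbf{height process} $H$ is the continuous process such that, for each $t$, $H_t$ is the total local time at the supremum of the reversed path $(X_t-X_{(t-h)-})_{0\le h\le t}$; see \cite[Chapter 1]{DLG02}. It vanishes exactly when $X$ is at its running infimum. Write $m(s,t)$ for the minimum of $H$ between $s$ and $t$, and
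\[
\dt(s,t)=H_s+H_t-2m(s,t).
\]
Identifying times at $\dt$-distance zero gives a real tree, with projection $p$. The ancestral lines of $p(s)$ and $p(t)$ agree up to height $m(s,t)$. Theorem \ref{thm:dim} uses two facts about $H$.

\begin{proposition}[{\cite[Theorem 1.4.4 and Lemma 1.4.5]{DLG02}}]\label{prop:H}
\leavevmode
\begin{enumerate}
\item[(a)] Almost surely, $H$ is locally H\"older continuous of every exponent less than $\gamma$.
\item[(b)] For $0\le s<t$, the variable $H_t-m(s,t)$ has the law of $H_{t-s}$, and hence of $(t-s)^\gamma H_1$.
\end{enumerate}
\end{proposition}

Part (b) is the Markov property at time $s$. The inverse local time of $X$ at its supremum is a $\gamma$-stable subordinator $\tau$, so $H_1$ has the law of $\tau_1^{-\gamma}$. Since $\tau_1$ has moments of all orders less than $\gamma$,
\begin{equation}\label{eq:negmoment}
\E[H_1^{-1/2}]=\E[\tau_1^{\gamma/2}]<\infty .
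\end{equation}

\subsection{Brownian labels}

Given $X$, let $Z$ be a centred Gaussian process with covariance $m(s,t)$, so that $Z_t-Z_s$ has variance $\dt(s,t)$. By Proposition \ref{prop:H}(a) and Kolmogorov's criterion, applied conditionally on $X$, we can choose $Z$ so that
\begin{equation}\label{eq:holder}
Z\text{ is locally H\"older continuous of every exponent less than }\gamma/2=1/d .
\end{equation}
This version is a continuous function on the tree \cite[Chapter 4]{DLG02}. For $0\le a\le H_t$, let $W_t(a)$ be its value at the ancestor of $p(t)$ of height $a$. For fixed $t$, and given $X$, the path $W_t$ is a Brownian motion on $[0,H_t]$ ending at $Z_t$. For $s$ and $t$ in either order, define
\[
R(s,t)=Z_t-\min\{W_t(a): m(s,t)\le a\le H_t\}.
\]
The function $R$ is continuous, and $R(s,t)$ is nondecreasing as $s$ moves away from $t$.

\subsection{The stable sphere}\label{sec:sphere}

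Let $J=[g,g+\zeta]$ be the excursion interval of $H$ that contains time $1$. The normalised processes are defined on $[0,1]$ by
\begin{equation}\label{eq:normalise}
\bX_u=\zeta^{-1/\alpha}(X_{g+\zeta u}-X_g),\qquad \bH_u=\zeta^{-\gamma}H_{g+\zeta u},\qquad \bZ_u=\zeta^{-1/d}Z_{g+\zeta u};
\end{equation}
see \cite[Section 3]{Duq03}. The tree coded by $\bH$ is the \textbf{stable tree} $\Ta$. Until the end of Section \ref{sec:maps}, the symbols $m,\dt,p,W,R$ refer to $(\bH,\bZ)$. For $s\le t$ set
\[
D^\circ(s,t)=D^\circ(t,s)=\bZ_s+\bZ_t-2\max\Big(\min_{[s,t]}\bZ,\ \min_{[0,s]\cup[t,1]}\bZ\Big).
\]
Let $D^*$ be the largest pseudo-distance on $[0,1]$ that is bounded by $D^\circ$ and vanishes wherever $\dt$ does. The stable sphere is the quotient $\Ma=[0,1]/\{D^*=0\}$, with the image $\nu_\alpha$ of Lebesgue measure and the image $\rho_\alpha$ of $0$. This is the definition of \cite{ACM}, written on $[0,1]$ instead of $\Ta$.

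To find the dimension of a quotient by a pseudo-distance $D$, we will only need the bounds
\begin{equation}\label{eq:sandwich}
R(s,t)\le D(s,t)\le 2\osc_{[s\wedge t,\,s\vee t]}\bZ\qquad\text{for all }s,t,
\end{equation}
where $\osc$ denotes the maximum minus the minimum.

\begin{lemma}\label{lem:sphere}
The pseudo-distance $D^*$ satisfies \eqref{eq:sandwich}.
\end{lemma}

\begin{proof}
The upper bound holds for $D^\circ$. For the lower bound, let $z(s,t)$ be the smallest label on the geodesic of $\Ta$ from $p(s)$ to $p(t)$, and consider the cactus distance $K(s,t)=\bZ_s+\bZ_t-2z(s,t)$. In a tree, $z(s,u)\ge z(s,t)\wedge z(t,u)$. Also $\bZ_t\ge z(s,t)\vee z(t,u)$, and adding these gives the triangle inequality for $K$. The images of $[s,t]$ and $[0,s]\cup[t,1]$ under $p$ are connected, so both contain the geodesic, and $K\le D^\circ$. As $K$ vanishes wherever $\dt$ does, maximality gives $D^*\ge K\ge R$.
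\end{proof}

\section{Discrete maps and their scaling limits}\label{sec:maps}

\subsection{Labelled trees and the CVS bijection}

Let $v_0,\dots,v_{2n}$ be the vertices of $T_n$ in contour order, and let $C_n(i)$ and $L_n(i)$ be the generation and the label of $v_i$. Let $u_0,\dots,u_n$ be the vertices in lexicographical order. Then $u_j=v_{2j-|u_j|}$, where $|u_j|$ is the generation of $u_j$. The \L ukasiewicz path $X_n$ starts at $0$, and $X_n(j+1)-X_n(j)+1$ is the number of children of $u_j$.

The vertices of $M_n$ are those of $T_n$ together with one extra vertex, and $d_n(\rho_n,v_0)\le1$. The bijection also satisfies two classical deterministic bounds \cite[Section 5]{LGM12}:
\begin{align}
d_n(v_i,v_j)&\le L_n(i)+L_n(j)-2\min_I L_n+2,\label{eq:upper}\\
d_n(v_i,v_j)&\ge L_n(j)-L_n(k).\label{eq:lower}
\end{align}
Here $I$ is either of the two cyclic intervals with endpoints $i$ and $j$, and $v_k$ is any vertex on the path of $T_n$ from $v_i$ to $v_j$. The second bound is a weak form of the cactus bound.

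\begin{theorem}[{\cite[Theorem 1]{Mar}, \cite[Theorem 3.1 and its proof]{Duq03}}]\label{thm:invariance}
There are constant multiples $\lambda_n$, $h_n$, $b_n$ of $n^{1/d}$, $n^\gamma$, $n^{1/\alpha}$ respectively such that, in distribution,
\[
\Big(\frac{C_n(2nt)}{h_n},\frac{L_n(2nt)}{\lambda_n}\Big)_{t\in[0,1]}\longrightarrow(\bH,\bZ)
\quad\text{and}\quad
\Big(\frac{C_n(2nt)}{h_n},\frac{X_n(\fl{nt})}{b_n}\Big)_{t\in[0,1]}\longrightarrow(\bH,\bX).
\]
The functions $C_n,L_n$ are interpolated linearly. The topology is Skorokhod's for $\bX$ and uniform otherwise.
\end{theorem}

\subsection{Subsequential limits}

Let $D_n(s,t)=\lambda_n^{-1}d_n(v_{2ns},v_{2nt})$ when $2ns$ and $2nt$ are integers, and interpolate bilinearly. By the triangle inequality and \eqref{eq:upper}, the modulus of continuity of $D_n$ is controlled by that of the rescaled labels. So $(D_n)$ is tight in $C([0,1]^2)$. From any subsequence we can therefore extract another along which $D_n$ and the three rescaled paths converge jointly, and by Skorokhod's representation theorem we may assume that they do so almost surely. Call the limits $D,\bH,\bZ,\bX$. We only need the laws of the two pairs in Theorem \ref{thm:invariance}.

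The limit $D$ is a continuous pseudo-distance. Let $M=[0,1]/\{D=0\}$, with projection $\pi$, root $\rho=\pi(0)=\pi(1)$, and with $\nu$ the image of Lebesgue measure.

\begin{proposition}\label{prop:limit}
Along this subsequence, $(M_n,\lambda_n^{-1}d_n,\nu_n,\rho_n)$ converges almost surely to $(M,D,\nu,\rho)$. Moreover $D\le D^\circ$, and $D$ satisfies \eqref{eq:sandwich}.
\end{proposition}

\begin{proof}
Since $u_j=v_{2j-|u_j|}$ and $\max_j|u_j|=o(n)$, the pairs $(u_{\fl{(n+1)s}},\pi(s))$, $s\in[0,1)$, form a correspondence whose distortion tends to $0$. It matches the roots, and taking $s$ uniform couples $\nu$ with the uniform measure on $T_n$. Adding one vertex and moving the root by one edge do not affect the limit, so the convergence follows. Passing to the limit in \eqref{eq:upper} gives $D\le D^\circ$, and hence the upper bound in \eqref{eq:sandwich}.

For the lower bound, let $m(s,t)<a<\bH_t$. For large $n$ the contour takes the value $\fl{ah_n}$ between $\fl{2ns}$ and $\fl{2nt}$. Let $k_n(s,t,a)$ be the time nearest to $\fl{2nt}$ at which it does so. The vertex visited then is the ancestor of $v_{\fl{2nt}}$ in generation $\fl{ah_n}$, and it lies on the path from $v_{\fl{2ns}}$ to $v_{\fl{2nt}}$. Any limit point $u$ of $k_n(s,t,a)/2n$ satisfies $\bH_u=m(u,t)=a$, so $\bZ_u=W_t(a)$. Thus \eqref{eq:lower} gives $D(s,t)\ge\bZ_t-W_t(a)$. Taking the supremum over $a$ gives $D(s,t)\ge R(s,t)$. If there is no such $a$, then $R(s,t)=0$.
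\end{proof}

This proves tightness, and shows that every subsequential limit has the form just described.

\subsection{The limits as quotients of the stable sphere}\label{sec:quotient}

We recall the description of the branch points, or hubs, of $\Ta$ (\cite[Theorem 4.6]{DLG05}, \cite[Proposition 2]{Mie05}). Almost surely, for each point coded by at least three times, there is a jump time $q$ of $\bX$ such that the set of times coding the point is the closure of
\[
\{\theta_y:0<y<\bX_q-\bX_{q-}\},\qquad\text{where }\theta_y=\inf\{u>q:\bX_u<\bX_q-y\}.
\]

\begin{proof}[End of the proof of Theorem \ref{thm:limits}]
We must show that $D\le D^*$. As $D\le D^\circ$, it suffices to check that $D(s,t)=0$ whenever $s<t$ and $\dt(s,t)=0$.

Suppose first that $\bH>\bH_s$ on $(s,t)$. Fix $u\in(s,t)$ and $a\in(\bH_s,\bH_u)$. The contour visits the same vertex at times $k_n(s,u,a)$ and $k_n(t,u,a)$. In the limit we get $s'\in[s,u]$ and $t'\in[u,t]$ with $\bH_{s'}=\bH_{t'}=a$ and $D(s',t')=0$. As $a\downarrow\bH_s$ we have $s'\to s$ and $t'\to t$, so $D(s,t)=0$.

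Otherwise $p(s)$ is coded by at least three times. Let $q$ be the associated jump time. Skorokhod convergence gives indices $q_n$ with $q_n/n\to q$ such that $X_n(q_n)/b_n\to\bX_{q-}$ and $X_n(q_n+1)/b_n\to\bX_q$. Let $0<y<\bX_q-\bX_{q-}$, and let $j_n(y)$ be the first index after $q_n$ at which $X_n$ equals $X_n(q_n+1)-\fl{yb_n}$. For large $n$, the vertex $u_{j_n(y)}$ is a child of $u_{q_n}$. If $\theta$ is continuous at $y$, then $j_n(y)/n\to\theta_y$. By \eqref{eq:upper}, neighbours in $T_n$ are within distance $3$ in $M_n$, so siblings are within distance $6$. Hence $D(\theta_y,\theta_{y'})=0$ for all continuity points $y,y'$. The corresponding times are dense among those coding $p(s)$, and so $D(s,t)=0$.
\end{proof}

\section{Hausdorff dimension}\label{sec:dim}

Let $D$ be either $D^*$ or a limit as in Proposition \ref{prop:limit}. After enlarging the probability space, we may assume that $(\bH,\bZ)$ is obtained from $(H,Z)$ by \eqref{eq:normalise}. We undo this rescaling. Thus $D$ becomes a pseudo-distance on $J$, $\pi$ is the projection from $J$ onto $M$, and $\nu$ is the image of Lebesgue measure on $J$. Distances and volumes are multiplied by finite positive factors, which does not affect Theorems \ref{thm:dim}--\ref{thm:small}. The symbols $m,\dt,W,R$ now refer to $(H,Z)$ again, and \eqref{eq:sandwich} holds on $J$ with $Z$ in place of $\bZ$.

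\begin{proposition}\label{prop:key}
Fix $\kappa>1/d$ and $t>0$. Almost surely, $R(t-h,t)\ge h^\kappa$ for all sufficiently small $h>0$.
\end{proposition}

\begin{proof}
Given $X$, the variable $-R(t-h,t)$ is the minimum of a Brownian motion started from $0$ and run for time $H_t-m(t-h,t)$. By the reflection principle and Proposition \ref{prop:H}(b),
\[
R(t-h,t)\overset{(d)}{=}h^{1/d}\sqrt{H_1}\,|N|,
\]
where $N$ is an independent standard Gaussian variable. The density of $|N|$ is less than $1$, so
\[
\Pb\big(R(t-h,t)\le(2h)^\kappa\big)\le 2^\kappa\,\E[H_1^{-1/2}]\,h^{\kappa-1/d}.
\]
By \eqref{eq:negmoment}, this is summable along $h=2^{-k}$. So almost surely, for all large $k$ and all $h\in[2^{-k},2^{-k+1}]$, we have $R(t-h,t)\ge R(t-2^{-k},t)\ge(2^{-k+1})^\kappa\ge h^\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
Recall that a H\"older map of exponent $a$ multiplies Hausdorff dimension by at most $1/a$.

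\textbf{Upper bound.} By \eqref{eq:holder} and \eqref{eq:sandwich}, the surjection $\pi:J\to M$ is H\"older of every exponent less than $1/d$. Hence $\dim M\le d$.

\textbf{Lower bound.} Fix $\kappa>1/d$, and consider the closed sets
\[
G_\delta=\{t\ge\delta: R(t-h,t)\ge h^\kappa\text{ for all }h\in[0,\delta]\}.
\]
By Proposition \ref{prop:key} and Fubini's theorem, almost surely the sets $G_{1/k}$, $k\geq1$, cover Lebesgue-almost every $t>0$. So there are $\delta>0$ and a set $G\subset G_\delta\cap J$ of positive measure and of diameter at most $\delta$. If $s<t$ both belong to $G$, then \eqref{eq:sandwich} and the fact that $t\in G_\delta$ give
\[
D(s,t)\ge R(s,t)\ge(t-s)^\kappa .
\]
Thus $\pi$ is injective on $G$, and its inverse is H\"older of exponent $1/\kappa$. It follows that
\[
1=\dim G\le\kappa\dim\pi(G)\le\kappa\dim M .
\]
Letting $\kappa$ decrease to $1/d$ along a sequence gives $\dim M\ge d$.
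\end{proof}

\section{Volume fluctuations}\label{sec:volumes}

We keep the setting of Section \ref{sec:dim}. By Fubini's theorem, to prove a statement for $\nu$-almost every $x$ it is enough to fix $t>0$ and prove it at $x=\pi(t)$, almost surely on the event $\{t\in J\}$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\subsection{Two estimates at a fixed time}

We now need the following more precise form of Proposition \ref{prop:H}(b), from \cite[Sections 1.1--1.2 and the proof of Lemma 1.4.5]{DLG02}. Fix $t>0$. Let $X'_h=X_{t+h}-X_t$, with running infimum $I'$ and height process $H'$. Reverse $X$ at time $t$, continue the reversed path by an independent copy of $X$, and let $(\tau,U)$ be the ladder time and ladder height processes of the result. This pair is a two-dimensional subordinator, independent of $X'$. Its coordinates have Laplace exponents $\lambda^\gamma$ and $\lambda^{\beta}$, where $\beta=\alpha-1$, and it is jointly self-similar. Writing $f^{-1}(y)=\inf\{a:f(a)>y\}$, we have almost surely
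\begin{align}
H_t-m(t-h,t)&=\tau^{-1}(h)&&(0\le h\le t),\label{eq:left}\\
H_t-m(t,t+h)&=H_t\wedge U^{-1}(-I'_h),\qquad H_{t+h}-m(t,t+h)=H'_h&&(h\ge0).\label{eq:right}
\end{align}
The passage times $T_y=\inf\{h:X'_h<-y\}$ form a subordinator with exponent $\lambda^{1/\alpha}$. So $\tau'=T\circ U$ has the same law as $\tau$, and
\begin{equation}\label{eq:right2}
U^{-1}(-I'_h)=(\tau')^{-1}(h).
\end{equation}
The sum $\tau+\tau'$ is a subordinator and is self-similar with exponent $1/\gamma$, so it is $\gamma$-stable.

\begin{lemma}\label{lem:trap}
There is a stable subordinator $S$ of index $1/d$ such that, almost surely on $\{t\in J\}$, we have $\nu(B(\pi(t),r))\le S_{2r}$ for all sufficiently small $r$.
\end{lemma}

\begin{proof}
Let $\xi_a=W_t(H_t-a)-Z_t$ for $a\le H_t$, and continue $\xi$ by an independent Brownian motion. Then $\xi$ is a Brownian motion independent of $(\tau,\tau')$. Its passage times $\sigma_r=\inf\{a:\xi_a<-r\}$ form a $\frac12$-stable subordinator, so $S=(\tau+\tau')\circ\sigma$ is stable of index $\gamma/2=1/d$.

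Take $r$ small enough that $\sigma_{2r}<H_t$. If $s\in J$ lies outside $[t-\tau(\sigma_{2r}),\,t+\tau'(\sigma_{2r})]$, then $H_t-m(s,t)\ge\sigma_{2r}$ by \eqref{eq:left}--\eqref{eq:right2}. Hence $D(s,t)\ge R(s,t)\ge2r$. The interval has length $S_{2r}$.
\end{proof}

Let $\omega(t,h)$ be the oscillation of $Z$ on $[(t-h)\vee0,\,t+h]$.

\begin{lemma}\label{lem:modulus}
\leavevmode
\begin{enumerate}
\item[(a)] For each $t$, almost surely, $\omega(t,h)\le Ch^{1/d}(\log\log h^{-1})^{1-1/d}$ for all sufficiently small $h$.
\item[(b)] Almost surely, $\sup_{t\in J}\omega(t,h)\le Ch^{1/d}(\log h^{-1})^{1-1/d}$ for all sufficiently small $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:right} and \eqref{eq:right2}, $\dt(t,t+h)\le H'_h+(\tau')^{-1}(h)$, and both terms have the law of $h^\gamma H_1$. The Mittag-Leffler variable $H_1$ has moments $\E[H_1^q]=\Gamma(1+q)/\Gamma(1+\gamma q)$, so $\|H_1\|_q\le Cq^{1-\gamma}$ for $q\ge1$. As $\|N\|_q\le C\sqrt q$, for $q\ge2$ we get
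\[
\|Z_{t+h}-Z_t\|_q=\|N\|_q\,\|\dt(t,t+h)\|_{q/2}^{1/2}\le Cq^{1-1/d}h^{1/d}.
\]
Now cut the interval defining $\omega(t,h)$ into $2^j$ equal parts. The largest increment over these parts has $L^q$ norm at most $2^{j/q}\,Cq^{1-1/d}(2^{-j}h)^{1/d}$. Summing over $j\geq0$ gives $\|\omega(t,h)\|_q\le Cq^{1-1/d}h^{1/d}$ for all $q\ge2d$. By Markov's inequality,
\[
\Pb\big(\omega(t,h)>Cq^{1-1/d}h^{1/d}\big)\le e^{-q}\qquad(q\ge2d).
\]
For (a), take $h=2^{-k}$ and $q=2\log k$. For (b), take $h=2^{-k}$ and $q=2k$, with a union bound over $t\in2^{-k}\mathbb Z\cap[0,k]$. In both cases Borel--Cantelli and monotonicity complete the proof.
\end{proof}

\subsection{Small volumes}

\begin{proof}[Proof of Theorem \ref{thm:small}]
The law of the iterated logarithm for subordinators \cite[Theorem III.11]{Ber} states that $\liminf_{r\downarrow0}S_r\,r^{-d}(\log\log r^{-1})^{d-1}$ is almost surely a finite positive constant. With Lemma \ref{lem:trap}, this shows that the first limit inferior in the theorem is finite.

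If $t\in J$ and $h<\zeta/2$, then $J$ contains $[t-h,t]$ or $[t,t+h]$. So \eqref{eq:sandwich} gives
\[
\nu\big(B(\pi(t),2\omega(t,h))\big)\ge h .
\]
Take $h=cr^d(\log\log r^{-1})^{1-d}$ with $c$ small. By Lemma \ref{lem:modulus}(a), $2\omega(t,h)\le r$ for all small $r$, so the first limit inferior is positive. The uniform bound follows in the same way from Lemma \ref{lem:modulus}(b), with $h=cr^d(\log r^{-1})^{1-d}$.
\end{proof}

\subsection{Large volumes}

\begin{proof}[Proof of Theorem \ref{thm:large}]
\textbf{Upper bound.} For any $\eta>0$ we have $\Pb(S_{2^{-k}}>2^{-kd}k^{d+\eta})\le Ck^{-1-\eta/d}$, which is summable. Taking $\eta<\varepsilon/\beta$, the first claim follows from Borel--Cantelli, monotonicity and Lemma \ref{lem:trap}.

For the second claim, we find large hubs close to $p(t)$ and count the subtrees that they carry. Set
\[
a_k=(k!)^{-2},\qquad x_k=a_k^{1/\beta},\qquad y_k=k^{1/\beta}x_k,\qquad r_k=x_k^{\alpha/d}.
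\]
Note that $\log r_k^{-1}$ is of order $k\log k$.

\textbf{Large hubs.} Let $E_k$ be the event that, during $(a_{k+1},a_k]$, the process $U$ has a jump larger than $y_k$, while its jumps of size at most $y_k$ sum to at most $x_k/2$. These events are independent. Jumps larger than $y_k$ occur at rate $cy_k^{-\beta}=c/(ka_k)$, independently of the smaller ones, so
\[
\Pb(E_k)\ge\frac ck\,\Pb(U_{a_k}\le x_k/2)=\frac ck\,\Pb(U_1\le1/2).
\]
Also $\Pb(U_{a_{k+1}}>x_k/2)\le Ca_{k+1}/a_k\le Ck^{-2}$. Let $\mathcal K$ be the set of $k$ for which there is $a\le a_k$ with $U_{a-}\le x_k$ and $U_a>y_k$. By the two Borel--Cantelli lemmas, $\mathcal K$ is almost surely infinite. For $k\in\mathcal K$, the function $U^{-1}$ is constant on $[x_k,y_k]$, with value at most $a_k$.

\textbf{Subtrees.} Put $Z'_h=Z_{t+h}-W_t(m(t,t+h))$. By \eqref{eq:right}, given $X$ this is a centred Gaussian process whose covariance is the minimum of $H'$ between the two times. So $(X',Z')$ is a copy of $(X,Z)$, independent of $U$. The labelled excursions of $X'-I'$, indexed by the value of $-I'$, form a Poisson point process.

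Call an excursion \emph{$k$-good} if its index lies in $[x_k,y_k]$, its duration exceeds $r_k^d=x_k^\alpha$, and $|Z'|\le Ar_k$ throughout it. Here $A$ is a large constant. By scaling, the number $N_k$ of $k$-good excursions is Poisson with mean $c_0(k^{1/\beta}-1)$. The constant $c_0$ is finite, and it is positive when $A$ is large enough. Hence the events
\[
F_k=\big\{N_k\ge\tfrac12c_0k^{1/\beta},\ T_{x_k}\le r_k^d\log k\big\}
\]
have probability tending to $1$. They are independent of $\mathcal K$. By Fatou's lemma, applied conditionally on $\mathcal K$, almost surely $F_k$ occurs for infinitely many $k\in\mathcal K$.

\textbf{Conclusion.} Take such a $k$, large enough that $a_k<H_t$. By \eqref{eq:right}, $H$ does not vanish on $[t,t+T_{y_k}]$, so this interval lies in $J$. Again by \eqref{eq:right}, the time $t+T_{x_k}$ and the starting times of all $k$-good excursions (shifted by $t$) code the same point of the tree. They are therefore at $D$-distance zero from each other, because $D\le D^*$. On a $k$-good excursion, the oscillation of $Z$ is at most $2Ar_k$. So by \eqref{eq:sandwich} and Lemma \ref{lem:modulus}(a), for large $k$ every time $s$ in such an excursion satisfies
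\[
D(s,t)\le2\omega(t,r_k^d\log k)+4Ar_k\le Cr_k\log k .
\]
With $r=Cr_k\log k$, we obtain
\[
\nu(B(\pi(t),r))\ge N_kr_k^d\ge c\,r^d\,k^{1/\beta}(\log k)^{-d}.
\]
Since $\log r^{-1}$ is of order $k\log k$, the right-hand side divided by $r^d(\log r^{-1})^{(1-\varepsilon)/\beta}$ tends to infinity with $k$.
\end{proof}

\section*{Table of notation}

\begin{tabular}{p{3.2cm}p{11.3cm}}
$\gamma,\ d,\ \beta$ & $1-1/\alpha$, \ $2\alpha/(\alpha-1)$, \ $\alpha-1$\\
$X,\ H,\ Z$ & stable process, height process and labels, indexed by $[0,\infty)$\\
$J$;\ $\bX,\bH,\bZ$ & excursion interval containing $1$; the processes on $J$, rescaled to $[0,1]$\\
$m(s,t),\ \dt,\ p$ & minimum height between $s$ and $t$, tree distance, projection to the tree\\
$W_t$ & labels along the ancestral line of $p(t)$\\
$R(s,t)$ & largest drop below $Z_t$ on that line, above height $m(s,t)$\\
$D^*,\ D,\ \pi$ & metric of the stable sphere, metric of $M$, projection to $M$\\
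$\omega(t,h)$ & oscillation of $Z$ within time $h$ of $t$
\end{tabular}

\begin{thebibliography}{DLG05}

\bibitem[ACM24]{ACM} E.~Archer, A.~Carrance and L.~M\'enard. Stable quadrangulations and stable spheres. arXiv:2405.05677, 2024.

\bibitem[Ber96]{Ber} J.~Bertoin. \emph{L\'evy Processes}. Cambridge University Press, 1996.

\bibitem[Bet10]{Bet} J.~Bettinelli. Scaling limits for random quadrangulations of positive genus. \emph{Electron. J. Probab.} 15, 2010.

\bibitem[CLM13]{CLM} N.~Curien, J.-F.~Le Gall and G.~Miermont. The Brownian cactus I. Scaling limits of discrete cactuses. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 49, 2013.

\bibitem[CS04]{CS} P.~Chassaing and G.~Schaeffer. Random planar lattices and integrated superBrownian excursion. \emph{Probab. Theory Related Fields} 128, 2004.

\bibitem[DLG02]{DLG02} T.~Duquesne and J.-F.~Le Gall. Random trees, L\'evy processes and spatial branching processes. \emph{Ast\'erisque} 281, 2002.

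\bibitem[DLG05]{DLG05} T.~Duquesne and J.-F.~Le Gall. Probabilistic and fractal aspects of L\'evy trees. \emph{Probab. Theory Related Fields} 131, 2005.

\bibitem[Duq03]{Duq03} T.~Duquesne. A limit theorem for the contour process of conditioned Galton--Watson trees. \emph{Ann. Probab.} 31, 2003.

\bibitem[Duq12]{Duq12} T.~Duquesne. The exact packing measure of L\'evy trees. \emph{Stochastic Process. Appl.} 122, 2012.

\bibitem[KM24]{KM} I.~Kortchemski and C.~Marzouk. Random L\'evy looptrees and L\'evy maps. arXiv:2402.04098, 2024.

\bibitem[LG07]{LG07} J.-F.~Le Gall. The topological structure of scaling limits of large planar maps. \emph{Invent. Math.} 169, 2007.

\bibitem[LG13]{LG13} J.-F.~Le Gall. Uniqueness and universality of the Brownian map. \emph{Ann. Probab.} 41, 2013.

\bibitem[LGM11]{LGM11} J.-F.~Le Gall and G.~Miermont. Scaling limits of random planar maps with large faces. \emph{Ann. Probab.} 39, 2011.

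\bibitem[LGM12]{LGM12} J.-F.~Le Gall and G.~Miermont. Scaling limits of random trees and planar maps. \emph{Clay Math. Proc.} 15, 2012.

\bibitem[Mar20]{Mar} C.~Marzouk. Scaling limits of discrete snakes with stable branching. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 56, 2020.

\bibitem[Mie05]{Mie05} G.~Miermont. Self-similar fragmentations derived from the stable tree II: splitting at nodes. \emph{Probab. Theory Related Fields} 131, 2005.

\bibitem[Mie13]{Mie13} G.~Miermont. The Brownian map is the scaling limit of uniform random plane quadrangulations. \emph{Acta Math.} 210, 2013.

\end{thebibliography}

\end{document}
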